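# Small Zeros of Systems of Quadratic Forms with Linear Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a system of $r$ quadratic forms in $N+1$ variables over a number field, of sufficiently large rank, which has a non-singular zero at every real place. We show that $F$ has a non-singular zero of height $\ll H(F)^{CN^r}$ outside of any given finite collection of hyperplanes. If the field has a real place, the order $N^r$ of the exponent is best possible for every $r$. The proof is constructive. Over $\mathbb Q$ and for fixed $r$, it reduces the search for a zero, in polynomial time, to a bounded number of single quadratic equations.

## §1. Introduction and notation

Consider a system $F=(F_1,\dots,F_r)$ of quadratic forms in $N+1$ variables, for the moment with rational coefficients. When $r=1$, Cassels [5] proved that if $F$ has a nontrivial rational zero, then it has one with
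$$H(x)\ll_N H(F)^{N/2}.$$
An example of Kneser, in the addendum to [5], shows that the exponent cannot be lowered. Masser [15] found a corresponding bound for zeros with $x_0\ne0$, and Fukshansky [8] treated zeros outside of several hyperplanes over a number field. See [7], [10] for sharper versions and [9] for a survey.

For systems, the existence of zeros follows from the circle method. Birch [4] and Schmidt [21] need rank of order $r^2$. For smooth systems, Rydin Myerson [20] and Kim and Yeon [13] need only a number of variables linear in $r$. Van Ittersum [12] made Birch's argument quantitative and obtained, for smooth systems over $\mathbb Q$, a bound polynomial in $H(F)$. For $r\ge2$ his exponent grows exponentially with $N$, and he raises the question of improving it.

We show that the correct exponent for non-singular zeros of systems of large rank has order $N^r$. This extends both the theorem of Cassels and the example of Kneser to any number of forms. We assume neither smoothness nor $p$-adic solubility, and we do not use the circle method.

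Throughout, $K$ is a number field of degree $d$ and $H$ is the absolute multiplicative projective height. By $H(F)$ we mean the height of the vector of all coefficients of $F$. The Euclidean norm is $|\ |$. We write $F(X,Y)$ for the vector of symmetric bilinear forms with $F(X,X)=F(X)$, and $\lambda\cdot F=\sum\lambda_jF_j$. The *rank* of $F$ is the least rank of $\lambda\cdot F$ over all $\lambda\ne0$ with coordinates in the algebraic closure.

A point $x$ of a subspace $Y$ is *regular on* $Y$ if the linear map $F(x,\cdot)$ has rank $r$ on $Y$. A *non-singular zero* is a zero of $F$ which is regular on the whole space.

**Theorem 1.1.** *Let $F$ be a system of $r$ quadratic forms in $N+1$ variables over $K$, of rank at least $12d^2r^2$, with a non-singular zero at every real place of $K$. Let $L_1,\dots,L_M$, $M\ge1$, be nonzero linear forms over $K$. Then $F$ has a non-singular zero $u\in K^{N+1}$ at which no $L_i$ vanishes, such that*
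$$H(u)\ll_{K,N,r}M^{C}H(F)^{CN^r},\tag{1.1}$$
*where $C$ depends only on $r$ and $d$. If $K$ has no real place, $CN^r$ can be replaced by $C$.*

The heights of the $L_i$ do not appear in (1.1). A system defining a smooth complete intersection has rank at least $N+2-r$, so the theorem covers all such systems with real points once $N\ge12d^2r^2+r$.

**Theorem 1.2.** *Suppose that $K$ has a real place, and let $r\ge1$. There is $c=c(r,d)>0$ with the following property. For every $N\ge N_0(r,d)$ there are systems $F$ with integer coefficients and arbitrarily large height which satisfy the hypotheses of Theorem 1.1, and all of whose non-singular zeros $u\in K^{N+1}$ have*
$$H(u)\ge H(F)^{cN^r}.$$

A search through all points satisfying (1.1) takes exponential time, but our proof makes the search unnecessary.

**Theorem 1.3.** *Fix $r$. There is a deterministic algorithm which, given an integral system $F$ of $r$ quadratic forms of rank at least $12r^2$ and nonzero integral linear forms $L_1,\dots,L_M$, decides whether $F$ has a non-singular rational zero, and if so finds one at which no $L_i$ vanishes. It runs in polynomial time and makes at most $(4^r-1)/3$ calls to an oracle returning a rational solution, of polynomial length, of an equation*
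$$\tau_1T_1^2+\tau_2T_2^2+\tau_3T_3^2+\tau_4T_4^2=1,\qquad \tau_j\in\mathbb Q_{>0}.\tag{1.2}$$

Here $N$ is part of the input. Castel [6] has given a probabilistic algorithm for (1.2) which requires no factoring. For pairs of forms there is an earlier algorithm of Quertier [19].

Finally, the restriction to non-singular zeros cannot be removed, however large the rank is.

**Theorem 1.4.** *Given a nonconstant $P\in\mathbb Z[T_1,\dots,T_m]$ and an integer $R$, one can construct an integral system of $m+2$ quadratic forms of rank at least $R$, and a linear form $L$, such that the system has a rational zero with $L\neq 0$ if and only if $P$ has a rational zero.*

In a recent preprint based on [18], Sun [22] shows that rational solubility in $27$ unknowns is undecidable. Granting this, there is no computable search bound for $29$ quadratic forms of large rank with one linear condition, once singular zeros are admitted. None of our theorems depends on [18] or [22].

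The paper is organized as follows. In §2 we show that a real system of large rank takes an open set of values on every subspace of small codimension. In §3 we use this to construct rational zeros by induction on $r$, when the number of variables is bounded. In §4 we reduce to that case and prove Theorems 1.1 and 1.3. The exponent $N^r$ enters there, as the degree of a discriminant. The examples for Theorem 1.2 are built in §5, and Theorem 1.4 is proved in §6.

## §2. The problem over the real numbers

The first lemma is known from control theory; see Agrachev and Sachkov [1, Chapter 20]. We include a proof.

**Lemma 2.1.** *Let $Q$ be a system of $m\ge1$ quadratic forms on a real vector space $V$. If $\lambda\cdot Q$ has at least $m$ negative eigenvalues for every $0\ne\lambda\in\mathbb R^m$, then $Q$ has a non-singular zero in $V$.*

*Proof.* Passing to a complement of the common kernel, we may assume that $Q(v,\cdot)\ne0$ for $v\ne0$. Let $v$ minimize $|Q|$ on the unit sphere. Put $\lambda=Q(v)$, and let $Z$ and $I$ be the kernel and image of $Q(v,\cdot)$.

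Suppose $\lambda\ne0$. For $z\in Z$ and real $\epsilon$ we have
$$|\lambda+\epsilon^2Q(z)|\ge|\lambda|\,|v+\epsilon z|^2.$$
The terms of order $\epsilon$ give $v\cdot z=0$, and then those of order $\epsilon^2$ give $\lambda\cdot Q(z)\ge0$. So $\lambda\cdot Q\ge 0$ on $Z\oplus\mathbb Rv$, which has codimension at most $m-1$. This contradicts the hypothesis, and hence $Q(v)=0$.

If $I=\mathbb R^m$, as is always the case for $m=1$, we are done. Otherwise $Z$ has codimension $\dim I\ge1$, and the system $Q\bmod I$ on $Z$ satisfies the hypothesis with $m-\dim I$ in place of $m$. By induction it has a non-singular zero $z_0\in Z$. For $(z,h)\in Z\times V$,
$$\epsilon^{-2}Q(v+\epsilon z+\epsilon^2h)=Q(z)+2Q(v,h)+2\epsilon Q(z,h)+\epsilon^2Q(h).$$
At $\epsilon=0$ the right side has a zero $(z_0,h_0)$ at which it is a submersion. By the implicit function theorem it has such a zero for small $\epsilon\ne0$ as well. This gives a non-singular zero of $Q$. $\square$

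Let $F$ be a system of $r\ge1$ forms on $\mathbb R^n$, and let $\rho>0$. Call $c\in\mathbb R^r$ *$\rho$-stable* if every subspace $Y$ of codimension at most $4r$ contains a point $w$, regular on $Y$, with
$$F(w)=c,\qquad|w|<\rho.$$
If $c$ is $\rho$-stable and $\epsilon>0$, then $\epsilon^2c$ is $\epsilon\rho$-stable.

**Lemma 2.2.** *If $F$ has rank at least $12r^2$, then for some $\rho$ there is a nonempty open set $\Omega\subset\mathbb R^r\setminus\{0\}$ of $\rho$-stable vectors.*

*Proof.* Replacing $F$ by $-F$ if necessary, we may assume that $F_r$ is positive definite on some subspace $V$ of dimension $p=6r^2$. We claim that $V$ can be chosen so that every $\lambda\cdot F$, $\lambda\ne0$, has corank at most $r-1$ on $V$.

Fix $0\ne\lambda\in\mathbb C^r$ and consider $p$-tuples of vectors in $\mathbb C^n$. Those which are dependent modulo the kernel of $\lambda\cdot F$ have codimension at least $12r^2-p+1\ge r$. On the others, the Gram matrix for $\lambda\cdot F$ defines a submersion to the space of symmetric matrices, in which corank $\ge r$ has codimension $r(r+1)/2$. So the tuples with Gram matrix of corank $\ge r$ have codimension at least $r$. Their union over $\lambda\in\mathbb P^{r-1}$ lies in a proper subvariety. This cannot contain the nonempty open set of real tuples whose Gram matrix for $F_r$ is positive definite, and the claim follows.

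If $r=1$, then $Y\cap V\ne0$ whenever $Y$ has codimension at most $4$, and we can take $\Omega=(1,2)$.

Let $r\ge2$. We argue as in the proof of the centerpoint theorem. Put $F'=(F_1,\dots,F_{r-1})$, $\ell=6r-2$ and $\Sigma=\{v\in V:F_r(v)=1\}$. For $\lambda\in\mathbb R^{r-1}$, let $\mu(\lambda)$ be the $\ell$-th largest eigenvalue of $\lambda\cdot F'$ on $V$ relative to $F_r$. Then $\lambda\cdot F'\le\mu(\lambda)F_r$ on a subspace of $V$ of codimension $\ell-1$. Since $r(\ell-1)<p$, any $r$ such subspaces have a common point in $\Sigma$. Hence any $r$ of the compact convex sets
$$\{\gamma\in\operatorname{conv}F'(\Sigma):\lambda\cdot\gamma\le\mu(\lambda)\}\subset\mathbb R^{r-1}$$
intersect. By Helly's theorem, some $\gamma_0$ lies in all of them.

For $\lambda\ne0$, the form $\lambda\cdot(F'-\gamma_0F_r)$ has at least $\ell$ nonnegative eigenvalues on $V$. By the claim, at least $5r-1$ of them are positive. By compactness of the sphere $|\lambda|=1$, the same number of positive eigenvalues persists for all $\gamma$ in an open neighborhood $U$ of $\gamma_0$. Replacing $\lambda$ by $-\lambda$, we also get at least $5r-1$ negative eigenvalues.

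Now let $\gamma\in U$, and let $Y$ have codimension at most $4r$. At least $r-1$ negative eigenvalues remain on $Y\cap V$, so by Lemma 2.1 the restriction of $F'-\gamma F_r$ to $Y\cap V$ has a non-singular zero $w$. Given $\tau\in(1,2)$, we can scale $w$ so that $F(w)=\tau(\gamma,1)$. Then $|w|$ is bounded independently of $Y,\gamma,\tau$, because $F_r$ is definite on $V$. The image of $F(w,\cdot)$ on $Y$ contains $(\gamma,1)$ and maps onto $\mathbb R^r/\mathbb R(\gamma,1)$, so $w$ is regular on $Y$. We take $\Omega=\{\tau(\gamma,1):\gamma\in U,\ 1<\tau<2\}$. $\square$

## §3. The problem with a bounded number of variables

We need two facts about points of small height. The first is [8, Theorem 3.1].

**Lemma 3.1.** *A nonzero polynomial of degree $D$ over $K$ is nonzero at some integer point with coordinates at most $D/2+1$ in absolute value.*

For a product of given rational polynomials of degree at most $2$, such a point can be found in polynomial time. One fixes the coordinates in turn, so that no factor becomes identically zero.

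**Lemma 3.2.** *Fix a first order formula $\Phi(a,x)$ in the language of ordered rings. There is $C=C(\Phi)$ with the following property. Let $A\ge2$, let $a$ be an integer vector with $|a|\le A$, and let $L_1,\dots,L_M$ be nonzero rational linear forms, $0\le M\le A$. If the real set $S=\{x:\Phi(a,x)\}$ has an interior point, then $S$ contains a rational point, with numerators and denominators at most $A^C$, at which no $L_i$ vanishes. Such a point can be found in polynomial time.*

*Proof.* First let $M=0$. By Tarski's theorem, $\Phi$ is equivalent to a Boolean combination of sign conditions on finitely many fixed polynomials. Substitute $a$, and let $f$ be the product of those which do not become identically zero. Then $S$ contains a connected component of $\{f\ne0\}$.

Cylindrical algebraic decomposition [2, Chapters 5 and 11] gives a rational point in every such component. Its coordinates are chosen in turn in the open intervals cut out by the real roots of integral polynomials in one variable. These polynomials have bounded degree and coefficients at most $A^{O(1)}$, so their roots are at most $A^{O(1)}$ in size and at least $A^{-O(1)}$ apart. This gives the bound and the running time.

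In general, apply this case to the set of $(x,\eta)$ such that $\eta>0$ and $S$ contains the closed cube with center $x$ and side $2\eta$. Then apply Lemma 3.1 to $\prod_iL_i(x+\eta e/(M+1))$ as a polynomial in $e$. $\square$

The next proposition is the arithmetic part of the argument. Inductive constructions of zeros by means of orthogonal vectors go back to Mordell [16] for pairs of forms and to Leep [14] for fields without orderings. Stable vectors allow us to carry the real conditions through such an induction. We include the empty system, $r=0$, for which every point counts as a non-singular zero.

**Proposition 3.3.** *Let $F$ be a system of $r\ge0$ quadratic forms in $n$ variables, of rank at least $12r^2$, and let $P$ be a further quadratic form. Suppose all their coefficients are integers of absolute value at most $A$, where $A\ge2$. Let $L_1,\dots,L_M$ be nonzero rational linear forms, $0\le M\le A$. If $F$ has a non-singular real zero at which $P>0$, then it has a non-singular zero $x\in\mathbb Z^n$ with*
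$$P(x)>0,\qquad L_1(x)\cdots L_M(x)\ne0,\qquad|x|\le A^{C(r,n)}.$$

*Proof.* Call rational data *small* if their numerators and denominators are at most $A^{O(1)}$, with exponent depending on $r$ and $n$. We use induction on $r$. The case $r=0$ is Lemma 3.2, so let $r\ge1$.

Let $S$ be the set of real pairs $(y,\rho)$, $\rho>0$, such that $-F(y)$ is nonzero and $\rho$-stable, and $P>0$ on the closed ball of radius $2\rho$ about $y$. It is defined by a formula depending only on $r,n$, with the coefficients of $F$ and $P$ as parameters.

This set has an interior point. Indeed, let $\xi$ be the given real zero, and suppose $P>0$ within distance $3\rho_1$ of $\xi$. The values of $F$ on $|y-\xi|<\rho_1$ cover a neighborhood of $0$. Take $\Omega$ from Lemma 2.2. For sufficiently small $\epsilon>0$, the conditions
$$|y-\xi|<\rho_1,\qquad -F(y)\in\epsilon^2\Omega,\qquad \rho_1/2<\rho<\rho_1$$
define a nonempty open subset of $S$. By Lemma 3.2 there is a small $(y,\rho)\in S$ with all $L_i(y)\ne0$.

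Put $c=-F(y)$. Let $F'$ consist of the $r-1$ forms $\lambda\cdot F$, where $\lambda$ runs over a small basis of $c^\perp$, and define
$$\tau(X)=\frac{c\cdot F(X)}{|c|^2},\qquad P'(X)=\rho^2\tau(X)-|X|^2.$$
Every zero $w$ of $F'$ satisfies $F(w)=\tau(w)c$.

We construct small vectors $w_1,\dots,w_4$ in turn. Given $w_1,\dots,w_{j-1}$, let
$$Y_j=\{z:F(y,z)=F(w_1,z)=\dots=F(w_{j-1},z)=0\}.$$
This subspace has codimension at most $4r$, and it has a small basis by Cramer's rule. For $r\ge2$, the restriction of $F'$ to $Y_j$ has rank at least $12r^2-8r\ge12(r-1)^2$. Since $c$ is $\rho$-stable, the restriction has a non-singular real zero $w$ with $\tau(w)=1$ and $|w|<\rho$, so that $P'(w)>0$. After clearing denominators, the induction hypothesis gives a small non-singular zero $w_j$ of $F'|_{Y_j}$ with $P'(w_j)>0$. Thus
$$F(w_j)=\tau_jc,\qquad|w_j|^2<\rho^2\tau_j,\tag{3.1}$$
where $\tau_j=\tau(w_j)>0$. The image of $F(w_j,\cdot)$ on $Y_j$ contains $c$ and maps onto $\mathbb R^r/\mathbb Rc$. So $w_j$ is regular on $Y_j$ for the full system $F$.

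Let $q(T)=\sum_{j=1}^4\tau_jT_j^2$. For $t\in\mathbb Q^4$ with $q(t)=1$, put
$$x(t)=y+\sum_{j=1}^4t_jw_j.$$
Then $F(x(t))=-c+q(t)c=0$. By (3.1) and the Cauchy–Schwarz inequality, $|x(t)-y|\le2\rho$, and so $P(x(t))>0$. If $j$ is the last index with $t_j\ne0$, then $F(x(t),z)=t_jF(w_j,z)$ for all $z\in Y_j$. Hence the zero $x(t)$ is non-singular.

It remains to choose $t$. The form $q(T)-T_0^2$ is indefinite in five variables, so it is isotropic over $\mathbb Q$ by Meyer's theorem. By Cassels' theorem it has a small nontrivial zero, and $T_0\ne0$ there. This gives a small $t^0$ with $q(t^0)=1$. For $0\ne e\in\mathbb Z^4$, the reflected point
$$t=t^0-\frac{2q(t^0,e)}{q(e)}\,e$$
also has $q(t)=1$, and $q(e)L_i(x(t))$ is a quadratic form in $e$. This form is not identically zero, because both $t^0$ and $-t^0$ occur as reflected points, and
$$L_i(x(t^0))+L_i(x(-t^0))=2L_i(y)\ne0.$$
Lemma 3.1, applied to the product of these $M$ forms and $q(e)$, gives a small $e$ with all $L_i(x(t))\ne0$. Clearing denominators finishes the proof. $\square$

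*Remark.* For fixed $r$ and $n$, every step of this proof takes polynomial time, apart from finding $t^0$. If $a_r$ equations (1.2) are solved in all, then $a_0=0$ and $a_r=4a_{r-1}+1$. So $a_r=(4^r-1)/3$.

## §4. Proof of Theorems 1.1 and 1.3

In this section constants in exponents depend only on $r,d$, while those implied by $\ll$ may depend on $K,N,r$. Write $K=\mathbb Q(\theta)$ with $\theta$ integral. By the finiteness of the class number and the unit theorem, we can scale $F$ so that its matrices have entries in $\mathbb Z[\theta]$, with coordinates bounded by some $A$, $2\le A\ll H(F)$.

Put $R=12d^2r^2$. The $R\times R$ minors of the matrix of $\lambda\cdot F$ are forms of degree $R$ in $\lambda$ with no nontrivial common zero. Choose at most $\binom{R+r-1}{R}$ of them which span the rest. Let $V_0$ be the coordinate subspace corresponding to all the rows and columns of the chosen minors. Then $\dim V_0$ is bounded in terms of $r,d$, and $F|_{V_0}$ has rank at least $R$.

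Fix a real embedding of $K$, if there is one. Let $\mathcal C$ be the cone of vectors which are $\rho$-stable for $F|_{V_0}$ for some $\rho$. By Lemma 2.2 it contains an open convex cone. Therefore the set of invertible real $r\times r$ matrices $B$ with
$$B^{-1}\mathbb R_{>0}^r\subset\mathcal C$$
has an interior point. This set is defined by a formula of size bounded in terms of $r,d$. Its integer parameters describe $F|_{V_0}$, the minimal polynomial of $\theta$, and a rational interval isolating $\theta$. By Lemma 3.2 and scaling, there is such a $B$ with integer entries $\ll A^{O(1)}$. Put $G=BF$.

**Lemma 4.1.** *The system $F$ has a non-singular real zero if and only if the inequalities*
$$G_1(y)<0,\ \dots,\ G_r(y)<0\tag{4.1}$$
*have a real solution. For any solution $y$, the restriction of $F$ to $V_0+\mathbb Ry$ has a non-singular real zero.*

*Proof.* Near a non-singular zero, the values of $G$ cover a neighborhood of $0$, so (4.1) is soluble. Conversely, (4.1) implies $-F(y)\in\mathcal C$. The subspace $Y=\{z\in V_0:F(y,z)=0\}$ has codimension at most $r$ in $V_0$. So it contains a point $w$, regular on $Y$, with $F(w)=-F(y)$. Then $F(y+w)=0$, and $F(y+w,\cdot)=F(w,\cdot)$ on $Y$. $\square$

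We bound the least solution of (4.1) by means of discriminants; compare the degree computations of Nie and Ranestad [17]. For $1\le i\le N+1$ there is a nonzero homogeneous integral polynomial $\Delta_i$ in the coefficients of $i$ quadratic forms in $N+1$ variables, which vanishes whenever they have a nontrivial singular common zero. By Benoist [3, Theorem 1.3 and §1.2],
$$\deg\Delta_i=i\,2^{i-1}\binom{N+1}{i}.\tag{4.2}$$

**Lemma 4.2.** *If (4.1) has a real solution, it has one with $y\in\mathbb Z^{N+1}$ and $|y|\ll A^{O(N^r)}$.*

*Proof.* Fix positive definite integral forms $E_1,\dots,E_r$, depending only on $N$ and $r$, such that every nonempty subsystem of them has nonzero discriminant. The number
$$\mu=\max_{|y|=1}\ \min_{1\le j\le r}\frac{-G_j(y)}{E_j(y)}$$
is positive. Let $y_0$ attain the maximum, and let $I\ne\emptyset$ be the set of $j$ with $G_j(y_0)+\mu E_j(y_0)=0$. Then $y_0$ is a singular zero of $(G_j+\mu E_j)_{j\in I}$. Otherwise we could move $y_0$ slightly so as to make all $r$ forms $G_j+\mu E_j$ negative, contrary to the definition of $\mu$.

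So $\mu$ is a root of
$$\Delta_{|I|}\big((G_j+TE_j)_{j\in I}\big)\in\mathbb Z[\theta][T].$$
This polynomial is nonzero, since its leading coefficient is the discriminant of $(E_j)_{j\in I}$. By (4.2), all conjugates of its coefficients are $\ll A^{O(N^r)}$. Taking norms, we see that its nonzero coefficients are $\gg A^{-O(N^r)}$ in absolute value. Hence $\mu\gg A^{-O(N^r)}$.

Now $-G_j(y_0)\gg\mu$ for every $j$, and the coefficients of $G$ are $\ll A^{O(1)}$. So an integer point nearest to $\nu y_0$ satisfies (4.1), for a suitable $\nu\ll A^{O(1)}(1+\mu^{-1})$. $\square$

*Proof of Theorem 1.1.* By Lemma 3.1 there is $z\in\mathbb Z^{N+1}$ with $|z|\ll M$ at which no $L_i$ vanishes. Let $U$ be the integer matrix whose columns are the standard basis vectors of $V_0$, the vector $z$, and a vector $y$ from Lemma 4.2 for each real embedding. The number $n$ of columns is bounded in terms of $r,d$, and the forms $L_i(UX)$ are nonzero.

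The system $F(UX)$ has rank at least $R$. By Lemma 4.1 it has a non-singular zero at each real embedding. It also has one at each complex embedding. Indeed, its zero set has dimension at least $n-r$, whereas the points which are not regular lie in kernels of combinations of the forms, and so form a set of dimension at most $n-R+r-1<n-r$.

Now write the variables and the values of $F(UX)$ in the basis $1,\theta,\dots,\theta^{d-1}$. We obtain $dr$ integral quadratic forms in $dn$ variables, with coefficients $\ll M^2A^{O(N^r)}$. Over $\mathbb C$, linear changes of variables and of equations turn this system into the $d$ conjugates of $F(UX)$ in disjoint sets of variables. So its rank is at least $R=12(dr)^2$. By the preceding paragraph it has a non-singular real zero.

For each $i$ choose a nonzero rational coordinate of $L_i(UX)$, and apply Proposition 3.3 with these linear forms and $P=|X|^2$. We get a non-singular zero $x\in\mathbb Z[\theta]^n$ of $F(UX)$, with coordinates $\ll M^{O(1)}A^{O(N^r)}$, at which no $L_i(UX)$ vanishes. Then $u=Ux$ satisfies (1.1). If $K$ has no real place, the vectors $y$ are absent, and $O(N^r)$ becomes $O(1)$. $\square$

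*Proof of Theorem 1.3.* Here $K=\mathbb Q$. There are at most $(N+1)^{2R}$ minors to examine, so $V_0$ is found in polynomial time. So are $B$ and $z$.

By the main theorem of Grigoriev and Pasechnik [11], one can decide in polynomial time whether a fixed number of integral quadratic polynomials have a common real zero. If they do, one can compute such a zero in a univariate representation of polynomial degree and bit size. Apply this to
$$G_j(y)+s_j^2+1=0,\qquad1\le j\le r.$$
If there is no solution, then by Lemma 4.1 $F$ has no non-singular real zero. Otherwise, approximating the solution to polynomially many digits gives a rational solution of (4.1), and hence an integral one. Form $U$ as above, and apply Proposition 3.3 and the remark after it. $\square$

## §5. Systems without small non-singular zeros

We now prove Theorem 1.2. Throughout this section $h$ is a large integer, and implied constants depend only on $N$ and $r$. The aim is to make every real zero very nearly singular.

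**Lemma 5.1.** *Let $K$ have a real place, and let $F$ have integer coefficients $\ll h^2$. Suppose that for each real zero $\xi$ of $F$ there is $0\ne\lambda\in\mathbb R^r$ with*
$$|\lambda\cdot F(\xi,\cdot)|\ll h^{1-\kappa}|\lambda|\,|\xi|.\tag{5.1}$$
*Then every non-singular zero $u\in K^{N+1}$ satisfies $H(u)^r\gg h^{(\kappa-1)/d-2r}$.*

*Proof.* Take a nonzero $r\times r$ minor of the Jacobian matrix at $u$. It is the value at $u$ of an integral form of degree $r$ with coefficients $\ll h^{2r}$. At a real embedding, a row operation and (5.1) show that it is $\ll h^{2r+1-\kappa}|u|^r$. The product formula gives the result. $\square$

For $r=1$ we use a form of Kneser's type,
$$F=\sum_{j=1}^N(hX_j-X_{j-1})^2-X_N^2.$$
It is nondegenerate and indefinite. A real zero has $|h\xi_j-\xi_{j-1}|\le|\xi_N|$ for all $j$, whence $|\xi_0|\ge(h-1)^N|\xi_N|$. The gradient is $\ll h|\xi_N|$, so (5.1) holds with $\kappa=N$. This proves the theorem for $r=1$.

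From now on let $r\ge2$, and put
$$m=r-2,\qquad k=\lfloor N/(6r^2)\rfloor\ge2.$$
The construction has three steps. The first uses $m$ real parameters to produce a number $\epsilon\le h^{-k^{r-1}}$. The second uses one more parameter to produce a gap of size about $\epsilon^{2k}$. The third encodes these $r-1$ parameters in a system of $r$ forms.

*Step 1.* Let $S$ be the $(k+1)\times(k+1)$ matrix with $1$ on the superdiagonal, $-1$ on the subdiagonal and $0$ elsewhere. Since $S$ is skew-symmetric, for real $t$ we have $\det(I+tS)\ge1$ and $\|(I+tS)^{-1}\|\le1$. The last coordinate of $(I+tS)^{-1}e_1$ is
$$g(t)=\frac{t^k}{\det(I+tS)},$$
and $|g'(t)|\le\|S\|\le2$. Put $\epsilon_0=1/h$, $\epsilon_{i+1}=g(\epsilon_i)$ and $\epsilon=\epsilon_{m+1}$. Then
$$0<\epsilon\le h^{-k^{r-1}}.\tag{5.2}$$

Let $v=(v_*,v_0,\dots,v_m)$, where $v_*\in\mathbb R$ and $v_i\in\mathbb R^{k+1}$. Write $\omega_i$ for the last coordinate of $v_i$. For $t=(t_1,\dots,t_m)\in\mathbb R^m$, put $t_0=1/h$, and let $D(t)v$ be the vector with components
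$$(I+t_iS)v_i-v_*e_1\quad(0\le i\le m),\qquad t_iv_*-\omega_{i-1}\quad(1\le i\le m).$$
The entries of $hD(t)$ are integral polynomials in $t$ of degree at most $1$, with coefficients at most $h$ in absolute value.

Let $\eta=|D(t)v|$ and $\delta_i=|\omega_i-\epsilon_{i+1}v_*|$. We have $|\omega_i-g(t_i)v_*|\le\eta$. Hence $\delta_0\le\eta$, and for $i\ge1$,
$$\delta_i\le\eta+2|t_iv_*-\epsilon_iv_*|\le3\eta+2\delta_{i-1}.$$
So $\delta_m\le2^r\eta$, and $|\omega_m|\le2^r\eta+\epsilon|v|$. For $h\ge2^{r+1}$ it follows that
$$\omega_m^2\le\tfrac12\left(|hD(t)v|^2+4\epsilon^2|v|^2\right)\qquad\text{for all }t,v.\tag{5.3}$$
At $t^*=(\epsilon_1,\dots,\epsilon_m)$, the vector given by $v_*=1$ and $v_i=(I+\epsilon_iS)^{-1}e_1$ satisfies
$$D(t^*)v=0,\qquad\omega_m=\epsilon\ne0.\tag{5.4}$$

*Step 2.* For a real matrix $W$, a vector $b$ and $\sigma>0$, put
$$f(W,b;\sigma)=b^T(W^TW+\sigma I)^{-1}b.$$
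This is additive under direct sums of pairs $(W,b)$. It is continuous in $\sigma$, and strictly decreasing if $b\ne0$. The singular value decomposition gives
$$f=\max_{y\ne0}\frac{(b\cdot y)^2}{|Wy|^2+\sigma|y|^2},\qquad \sigma f=\min_z\left(|b-W^Tz|^2+\sigma|z|^2\right).\tag{5.5}$$
Thus each of the opposite inequalities $f\le1$ and $f\ge1$ says that a certain quadratic form, linear in $\sigma$, is positive semidefinite. We shall apply this to two nearly equal functions.

Consider the partial fraction expansion
$$\frac{\gamma\,\sigma^k}{\prod_{j=1}^{k+1}(\sigma+j^2)}=\sum_{j=1}^{k+1}\frac{c_j}{\sigma+j^2},$$
where the rational number $\gamma\in(0,1]$ is chosen so that $\sum|c_j|\le1/2$. Write each $|c_j|$ as a sum of four rational squares. The terms with $c_j>0$ then add up to $f(J,\beta;\sigma)$, and those with $c_j<0$ to $-f(\tilde J,\tilde\beta;\sigma)$. Here $J,\tilde J$ are diagonal integer matrices, in which each relevant $j$ occurs four times, and $\beta,\tilde\beta$ are rational vectors. All of them depend only on $k$.

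Define $b_1$ by $b_1\cdot v=\omega_m$, and put
$$W=hD(t)\oplus J,\quad b=(b_1,\beta),\qquad\tilde W=hD(t)\oplus\tilde J,\quad\tilde b=(b_1,\tilde\beta).$$
Write $f(\sigma)=f(W,b;\sigma)$ and $\tilde f(\sigma)=f(\tilde W,\tilde b;\sigma)$. By (5.3), (5.5) and the choice of the $c_j$, for every $t$ we have
$$f(4\epsilon^2)\le1,\qquad0<f(\sigma)-\tilde f(\sigma)\le\sigma^k\quad(\sigma>0).\tag{5.6}$$
If $t=t^*$, then $f(\sigma)\to\infty$ as $\sigma\to0$, by (5.4).

For $\sigma\ge0$, define a quadratic form in $x=(y,z)$ and one further variable $a_0$ by
$$Q_{t,\sigma}=\Big(|Wy|^2+\sigma|y|^2-(b\cdot y)^2\Big)+\Big(|a_0\tilde b-\tilde W^Tz|^2+\sigma|z|^2-\sigma a_0^2\Big).$$
Put $\delta=(4\epsilon^2)^{k+1}$.

**Lemma 5.2.** (a) *For every $t\in\mathbb R^m$ there is $\sigma\in[0,4\epsilon^2]$ such that $Q_{t,\sigma}+\delta a_0^2$ is positive semidefinite.*

(b) *There is a real $x$ with $|x|=1$ and $Q_{t^*,0}(x,1)<0$.*

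*Proof.* (a) If $f(\sigma)\le1$ for all $\sigma>0$, then $(b\cdot y)^2\le|Wy|^2$, and we take $\sigma=0$. Otherwise $f(\sigma)=1$ for some $\sigma\in(0,4\epsilon^2]$. By (5.5) and (5.6), the first bracket in $Q_{t,\sigma}$ is then nonnegative, and the second is at least
$$\sigma(\tilde f(\sigma)-1)a_0^2\ge-\sigma^{k+1}a_0^2\ge-\delta a_0^2.$$

(b) At $t^*$ the function $f$ takes the value $1$ at some point. A slightly smaller $\sigma$ satisfies $f(\sigma)>1>\tilde f(\sigma)$. By (5.5) we can make both brackets negative, with $a_0=1$. This forces $y\ne0$ and $|z|<1$, so we can rescale $y$ to get $|x|=1$. Then $Q_{t^*,0}(x,1)=Q_{t^*,\sigma}(x,1)<0$. $\square$

*Step 3.* Since $W$ and $\tilde W$ have degree at most $1$ in $t$, we can write
$$Q_{t,0}=T_0-2\sum_{i=1}^mt_iT_i+\Big|\sum_{i=1}^mt_iU_ix\Big|^2.$$
Here the $T_i$ are rational quadratic forms in $(x,a_0)$, and the $U_i$ are integer matrices with entries $\ll h$. Let $p=(p_1,\dots,p_m)$, where each $p_i$ is a vector of new variables of the same length as $x$. Choose a positive integer $\Lambda\ll h^2$ for which
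$$\Gamma(p)=\Lambda|p|^2-\Big|\sum_iU_ip_i\Big|^2$$
is positive definite. Write $tx=(t_1x,\dots,t_mx)$, and define bilinear forms $\Gamma_i$ by $\Gamma(p,tx)=\sum t_i\Gamma_i(p,x)$.

Introduce further variables $a_1,\dots,a_m$. The vector $x$ has length between $k$ and $5rk$, so $x,p,a_0,\dots,a_m$ comprise at most $5r^2k$ variables. Let $s$ be a vector of variables which brings the total to $N+1$. Its length is at least $k$. Our $r$ forms, numbered from $0$, are
$$\begin{aligned}
F_0&=T_0+\Gamma(p)+|s|^2-\Lambda(a_1^2+\dots+a_m^2),\\
F_i&=T_i+\Gamma_i(p,x)-\Lambda a_0a_i\qquad(1\le i\le m),\\
F_{m+1}&=|x|^2-a_0^2.
\end{aligned}$$
After multiplication by an integer depending only on $k$, they have integer coefficients $\ll h^2$. Put $\lambda=(1,-2t_1,\dots,-2t_m,\Lambda|t|^2+\sigma)$. Using $\Lambda|t|^2|x|^2=\Gamma(tx)+|\sum t_iU_ix|^2$, we obtain the identity
$$\lambda\cdot F=Q_{t,\sigma}+\Gamma(p-tx)+|s|^2-\Lambda\sum_{i=1}^m(a_i-t_ia_0)^2.\tag{5.7}$$

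*Proof of Theorem 1.2.* We first check that $F$ has rank at least $k$. Consider a nonzero complex combination $\sum\nu_iF_i$. If $\nu_0\ne0$, the variables $s$ give rank at least $k$. If $\nu_0=0$ and $\nu'=(\nu_1,\dots,\nu_m)\ne0$, the block pairing $p$ with $x$ comes from $\Gamma(p,\nu'x)$. Its rank is the length of $x$, because $\Gamma$ is nondegenerate. The remaining case is a multiple of $F_{m+1}$. So the rank hypothesis holds for $N\ge N_0(r,d)$.

Next we find a non-singular real zero. Take $x$ from Lemma 5.2(b), $a_0=1$ and $p=t^*x$. Then $F_{m+1}=0$. For $1\le i\le m$, determine $a_i$ from the equation $F_i=0$. By (5.7) with $t=t^*$ and $\sigma=0$, we have $F_0<0$ when $s=0$. So some $s\ne0$ makes $F_0=0$. At this point the derivatives with respect to a nonzero coordinate of $s$, then $a_1,\dots,a_m$, and then $a_0$ form a triangular matrix with nonzero diagonal. Thus $F$ satisfies the hypotheses of Theorem 1.1.

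Finally, let $\xi$ be any real zero of $F$. If $a_0=0$ at $\xi$, then $x=0$ and the gradient of $F_{m+1}$ vanishes, so (5.1) holds. Otherwise put $t_i=a_i/a_0$, take $\sigma$ from Lemma 5.2(a), and let $\lambda$ be as in (5.7). With $t$ and $\sigma$ now fixed, the form
$$\Psi=Q_{t,\sigma}+\delta a_0^2+\Gamma(p-tx)+|s|^2$$
is positive semidefinite, with coefficients $\ll h^2(1+|t|^2)\ll h^2|\lambda|$. By (5.7), $\Psi(\xi)=\delta a_0^2$. The Cauchy–Schwarz inequality gives
$$|\Psi(\xi,\cdot)|\ll h\,(|\lambda|\delta)^{1/2}|\xi|.$$
The last sum in (5.7) has zero gradient at $\xi$. Since $|\lambda|\ge1\ge\delta$, we conclude from (5.2) that
$$|\lambda\cdot F(\xi,\cdot)|\ll h\,\delta^{1/2}|\lambda|\,|\xi|\ll h^{1-k^r}|\lambda|\,|\xi|.$$

By Lemma 5.1, every non-singular zero $u$ over $K$ has
$$H(u)^r\gg h^{(k^r-1)/d-2r}.$$
On the other hand $H(F)\ll h^2$. Also $H(F)\to\infty$ with $h$, since $F_0$ has one coefficient equal to $1$ and another at least $h^2$. As $k\ge N/(12r^2)$, the theorem follows on taking $h$ large. $\square$

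*Remark.* For $r\ge2$ these systems also have singular complex zeros. So we do not determine the best exponent in the narrower class of smooth complete intersections.

## §6. Singular zeros

*Proof of Theorem 1.4.* We use the case of equality in the Cauchy–Schwarz inequality. Let $P=\sum p_\alpha T^\alpha$ have degree $D\ge1$. Take variables $z_\alpha$ for the multi-indices of total degree $|\alpha|\le D$. Use the relation $\sum p_\alpha z_\alpha=0$ to eliminate one of those with $|\alpha|=D$. Let $s,s_1,\dots,s_m$ be vectors of $\max\{R,4\}$ new variables each, and put
$$w=\big((z_\alpha)_{|\alpha|<D},\,s\big),\qquad w_i=\big((z_{\alpha+e_i})_{|\alpha|<D},\,s_i\big).$$
With further variables $a_0,\dots,a_m$, consider the $m+2$ forms
$$|w|^2-a_0^2,\qquad w\cdot w_i-a_0a_i\quad(1\le i\le m),\qquad\sum_{i=1}^m\left(|w_i|^2-a_i^2\right),$$
cleared of denominators. Let $L=z_0$.

A nonzero combination of these forms restricts to a nonzero form on each group of corresponding coordinates of $s,s_1,\dots,s_m$. The groups are mutually orthogonal, so the rank is at least $R$.

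Suppose that a rational zero has $z_0\ne0$. Then $a_0\ne0$, and with $t_i=a_i/a_0$ the equations give $\sum|w_i-t_iw|^2=0$. Hence $z_\alpha=t^\alpha z_0$ for all $\alpha$, and $P(t)=0$.

Conversely, let $t$ be a rational zero of $P$. Put $z_\alpha=t^\alpha$, take a large integer $a_0$, and use the four squares theorem to choose a rational $s$ with $|w|^2=a_0^2$. Setting $s_i=t_is$ and $a_i=t_ia_0$ gives a zero with $L=1$. $\square$

## References

1. A. A. Agrachev, Yu. L. Sachkov, *Control theory from the geometric viewpoint*, Springer, 2004.
2. S. Basu, R. Pollack, M.-F. Roy, *Algorithms in real algebraic geometry*, 2nd ed., Springer, 2006.
3. O. Benoist, *Degrés d'homogénéité de l'ensemble des intersections complètes singulières*, Ann. Inst. Fourier **62** (2012), 1189–1214.
4. B. J. Birch, *Forms in many variables*, Proc. Roy. Soc. Ser. A **265** (1962), 245–263.
5. J. W. S. Cassels, *Bounds for the least solutions of homogeneous quadratic equations*, Proc. Cambridge Philos. Soc. **51** (1955), 262–264; addendum, **52** (1956), 604.
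6. P. Castel, *Solving quadratic equations in dimension 5 or more without factoring*, ANTS X, Open Book Series **1** (2013), 213–233.
7. R. Dietmann, *Small zeros of quadratic forms avoiding a finite number of prescribed hyperplanes*, Canad. Math. Bull. **52** (2009), 63–65.
8. L. Fukshansky, *Small zeros of quadratic forms with linear conditions*, J. Number Theory **108** (2004), 29–43.
9. L. Fukshansky, *Heights and quadratic forms: Cassels' theorem and its generalizations*, Contemp. Math. **587** (2013), 77–94.
10. É. Gaudron, G. Rémond, *Espaces adéliques quadratiques*, Math. Proc. Cambridge Philos. Soc. **162** (2017), 211–247.
11. D. Grigoriev, D. V. Pasechnik, *Polynomial-time computing over quadratic maps I: sampling in real algebraic sets*, Comput. Complexity **14** (2005), 20–52.
12. J.-W. M. van Ittersum, *Quantitative results on Diophantine equations in many variables*, Acta Arith. **194** (2020), 219–240.
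13. W. Kim, K. Yeon, *On systems of quadratic forms in many variables*, arXiv:2611.40098.
14. D. B. Leep, *Systems of quadratic forms*, J. Reine Angew. Math. **350** (1984), 109–116.
15. D. W. Masser, *How to solve a quadratic equation in rationals*, Bull. London Math. Soc. **30** (1998), 24–28.
16. L. J. Mordell, *Integer solutions of simultaneous quadratic equations*, Abh. Math. Sem. Univ. Hamburg **23** (1959), 126–143.
17. J. Nie, K. Ranestad, *Algebraic degree of polynomial optimization*, SIAM J. Optim. **20** (2009), 485–502.
18. OpenAI, *Hilbert's tenth problem over the rational numbers*, preprint, 2026.
19. T. Quertier, *Effective Hasse principle for the intersection of two quadrics*, LMS J. Comput. Math. **19** (2016), 73–82.
20. S. L. Rydin Myerson, *Quadratic forms and systems of forms in many variables*, Invent. Math. **213** (2018), 205–235.
21. W. M. Schmidt, *Simultaneous rational zeros of quadratic forms*, Progr. Math. **22** (1982), 281–307.
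22. Z.-W. Sun, *27 unknowns for Hilbert's tenth problem over the rationals*, arXiv:2610.20691.
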